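# THE EMPTYING TIME OF A POLLING SYSTEM WITH PARAMETER REGENERATION

Claude

*Autonomous unpublished manuscript*

We study the cyclic exhaustive polling system of MacPhee, Menshikov, Petritis and Popov, in which the service rate and the feedback probabilities are drawn afresh at each visit of the server. Assuming only their ellipticity condition, we determine the tail of the emptying time in every recurrent case. If the Lyapunov exponent vanishes, the tail is asymptotic either to $c/\log t$ or to $c/\sqrt t$. If it is negative, either the tail has exact order $t^{-s_0}$, or its negative logarithm has an explicitly given order between $t^{1/3}$ and $t$. This yields necessary and sufficient conditions for recurrence, for each moment and for exponential moments. We also obtain a complete recurrence criterion in the presence of switching times.

*Key words and phrases.* Polling system, parameter regeneration, critical case, tail asymptotics, Lyapunov functions, random matrices.

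## 1. Introduction

In a polling system one server attends to several queues in turn. MacPhee, Menshikov, Petritis and Popov [13, 14] introduced systems whose parameters are resampled whenever the server moves. For any number of stations, Theorem 1.1 of [14] describes the emptying time $\tau$ through the growth rate $\mathsf k(s)$ of the $s$th moment of a product of random matrices. The system is transient if $\mathsf k'(0)>0$ and recurrent if $\mathsf k'(0)<0$. The moment $\mathbb E\tau^s$ is finite below a threshold $s_0$ and infinite above it. The cases $\mathsf k'(0)=0$ and $s=s_0$ are not treated there. When only two stations receive customers, [13] proves recurrence in the first case and divergence of the moment in the second, but leaves open the critical case with switching times. For two stations with fixed parameters, the critical case was analysed by Menshikov and Zuyev [15].

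The closest later work is that of Vatutin [19, 20], who uses Resing's [16] connection with branching processes. For a wide class of systems with $0<s_0<\infty$ he proves that $\mathbb P[\tau>t]\sim Ct^{-s_0}$. In [19] this is done under the hypothesis that an associated random series has an exact power tail (Condition T), for which Kesten's conditions [10] are sufficient. For critical multitype branching processes in random environment, extinction criteria go back at least to Tanny [18], and the probability of surviving $n$ generations is found in [12, 21] under strong irreducibility. These results concern the number of cycles of the server rather than the elapsed time. A tail $c/\log t$ for the total population was obtained by Afanasyev [1] for a single type with linear-fractional offspring laws.

Here we treat the whole parameter range of the model of [14], with no further hypothesis. The new points are the two critical tails, the tail when $s_0=\infty$, the power law without Condition T, and the critical case with switching times. In the power-law range, the existence of the limit is due to Vatutin whenever his hypotheses hold.

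### 1.1. The model

There are stations $0,\dots,d$, with $d\ge1$. Station $n$ receives an independent Poisson stream of rate $\lambda_n>0$. The server starts at $0$, visits the stations cyclically, and moves on instantly when the current queue is empty. For each visit to $n$ it draws an independent *regime* $r=(\mu,(\gamma_j)_{j\ne n})$ with law $\nu_n$. During this visit service times are exponential with rate $\mu$. A served customer joins queue $j$ with probability $\gamma_j$ and leaves with the remaining probability. As in [14], we always assume the following.

**Condition E.** There are $\varepsilon_0>0$ and $M_0<\infty$ such that $\lambda_n+\varepsilon_0\le\mu\le M_0$ holds $\nu_n$-a.s., for every $n$.

We write $\mathbb P_x$ when the initial vector of queue lengths is $x\in\mathcal X:=\mathbb Z_+^{d+1}\setminus\{0\}$. The time $\tau$ is the first at which no customer is present.

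### 1.2. The main result

Let $e_0,\dots,e_d$ be the unit vectors. The mean effect of a visit to $n$ in regime $r$ is the matrix $B_n=B_n(r)$ given by

$$B_ne_n=\sum_{j\ne n}m_{nj}e_j,\qquad m_{nj}=\frac{\lambda_j+\mu\gamma_j}{\mu-\lambda_n},\qquad B_ne_j=e_j\quad(j\ne n).$$

The regimes of one cycle form a random element $\omega=(r_0,\dots,r_d)$ of the compact set $\Sigma=\prod_n\operatorname{supp}\nu_n$. Put $A=A(\omega)=B_d\cdots B_0$. The last row of $A$ is zero. Deleting the last row and column gives the matrix of [14], and changes neither the spectral radii nor the function $\mathsf k$ below.

Let $A_1,A_2,\dots$ be the matrices of the successive cycles and $\Pi_n=A_n\cdots A_1$. With $\|\cdot\|$ the $\ell_1$-norm or its operator norm, and $\rho$ the spectral radius, set

$$\mathsf k(s)=\lim_{n\to\infty}(\mathbb E\|\Pi_n\|^s)^{1/n},\qquad s_0=\inf\{s>0:\mathsf k(s)>1\},\qquad \rho_+=\max_{\omega\in\Sigma}\rho(A(\omega)).$$

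Let $\Gamma$ be the semigroup generated by $\{A(\omega):\omega\in\Sigma\}$. When $\rho_+>1$, the closed group generated by $\{\log\rho(g):g\in\Gamma\}$ is either $\mathbb R$ (the *nonlattice* case) or $h\mathbb Z$ with $h>0$ (the *lattice* case).

Call the system *balanced* if $\rho(A)=1$ a.s. By Lemma 2.2 there is then a positive vector $v$ with $B_n(r)^{\mathsf T}v=v$ for all $n$ and $r\in\operatorname{supp}\nu_n$. Let $u$ solve $(\mathbb EA)u=u$, $\langle v,u\rangle=1$, and let $u^{(n)}$ be the $n$th coordinate of $(\mathbb EB_{n-1})\cdots(\mathbb EB_0)u$. Define

$$a_n(r)=\sum_j\lambda_jv_j^2+\mu\sum_{j\ne n}\gamma_j(v_j-v_n)^2+\mu\Big(1-\sum_{j\ne n}\gamma_j\Big)v_n^2,$$

$$\bar a=\sum_nu^{(n)}\int\frac{a_n\,d\nu_n}{\mu-\lambda_n},\qquad \bar b=\sum_nu^{(n)}\int\frac{d\nu_n}{\mu-\lambda_n}.$$

We write $f\asymp g$ if $f/g$ stays between two positive constants.

**Theorem 1.1.** *Exactly one of the following five cases occurs. In each of them $x\in\mathcal X$ is fixed and $t\to\infty$.*

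(i) *If $\mathsf k'(0)>0$, then $\mathbb P_x[\tau=\infty]>0$.*

(ii) *If $\mathsf k'(0)=0$ and $\rho_+>1$, there is a positive function $V(x)=\log\|x\|+O(1)$ such that*
$$\mathbb P_x[\tau>t]=\frac{V(x)}{\log t}+O\Big(\frac{\log\log t}{\log^2t}\Big).$$

(iii) *If the system is balanced, then $\mathsf k\equiv1$ and*
$$\mathbb P_x[\tau>t]\sim\langle v,x\rangle\sqrt{\frac{2\bar b}{\pi\bar a\,t}}.$$

(iv) *If $\mathsf k'(0)<0$ and $\rho_+>1$, then $0<s_0<\infty$ and $\mathbb P_x[\tau>t]\asymp t^{-s_0}$. In the nonlattice case $t^{s_0}\mathbb P_x[\tau>t]$ converges. In the lattice case it converges along $t=e^{y+nh}$, $n\to\infty$, for all but countably many $y$.*

(v) *If $\rho_+\le1$ and the system is not balanced, then $\mathsf k'(0)<0$, $s_0=\infty$, and*
$$-\log\mathbb P_x[\tau>t]\asymp\Psi^{-1}(t),\qquad\text{where }\ \Psi(s)=\frac{s^3}{\log^2\mathsf k(s)}.$$

Part (i) is from [14] and is included to complete the list.

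**Corollary 1.1.** (a) *We have $\tau<\infty$ a.s. if and only if $\mathsf k'(0)\le0$.*

(b) *Let $s>0$. In a balanced system $\mathbb E_x\tau^s<\infty$ if and only if $s<1/2$. In any other system $\mathbb E_x\tau^s<\infty$ if and only if $\mathsf k(s)<1$. In all cases $\mathbb E_x\tau<\infty$ if and only if $\rho(\mathbb EA)<1$.*

(c) *We have $s_0<\infty$ if and only if $\rho_+>1$. The time $\tau$ has a finite exponential moment if and only if $\rho_+<1$.*

(d) *If $\rho_+=1$ and $0<\mathbb P[\rho(A)=1]<1$, then $-\log\mathbb P_x[\tau>t]\asymp t^{1/3}$.*

**Remarks.**

- A balanced system can have a random matrix $A$. Take $d=2$, $\lambda_n=1$ and $\mu=6$. At each visit choose one of the other two stations by a fair coin, and feed back to it with probability $1/2$. The two numbers $m_{nj}$ are $4/5$ and $1/5$ in random order. The entry $A_{11}=m_{12}m_{21}$ is random, but all columns of $A$ sum to $1$. Thus $\mathsf k\equiv1$ and $s_0=\infty$, while $\mathbb E_x\tau^{1/2}=\infty$. Indeed, the total number of customers is a symmetric random walk. So randomness of $A$ does not force $\mathsf k$ to be nonconstant, contrary to a statement in Section 1.2 of [14], and Theorem 1.1(iii) of that paper must be read under the assumption $\mathsf k'(0)<0$.

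- Part (c) shows that the sufficient condition (1.4) of [14] for $s_0<\infty$ is also necessary. It also shows that $s_0=\infty$ does not guarantee an exponential moment.

- The exponent $1/3$ is familiar from the slowdown of a random walk in a random environment with positive and zero drifts [4]. Every exponent in $(1/3,1)$ occurs here too. For $d=1$ we have $\mathsf k(s)=\mathbb E\rho(A)^s$. If $\rho_+=1$ and $-\log\mathbb P[\rho(A)>1-\varepsilon]\asymp\varepsilon^{-a}$, then $-\log\mathsf k(s)\asymp s^{a/(1+a)}$, and so $\Psi^{-1}(t)\asymp t^{(1+a)/(3+a)}$.

### 1.3. Generalizations and remaining questions

*Model with switching times.* Suppose that each move of the server takes a random time, independent of everything else. Its law depends only on the station being left and has all moments finite. Let $\varsigma$ be the mean total switching time in a cycle, and let $\lambda=(\lambda_0,\dots,\lambda_d)$.

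**Theorem 1.2.** *With switching times, parts* (i), (ii) *and* (iv) *of Theorem 1.1 remain true. In case* (v) *all moments of $\tau$ are finite. In the balanced case, $\tau<\infty$ a.s. if and only if $2\varsigma\langle v,\lambda\rangle\le\bar a$.*

For cyclic routing and exponential services, this answers the question left open after Theorem 2.1 of [13], for any number of stations. Switching times can destroy recurrence only in a balanced system.

We do not identify a leading constant in Theorem 1.1(v), nor the tails in cases (iii) and (v) with switching times. The Markovian and greedy routings mentioned in [14] are not considered.

## 2. Proofs of the theorems

Sections 2.1–2.3 contain facts about the matrices, about one cycle of the server, and about the fluid approximation. Parts (i)–(v) are then proved in Sections 2.4–2.8, in that order. Switching times are allowed unless we say otherwise, so the two theorems are proved together.

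The positive constants $c,C$ may change from line to line and never depend on the regimes. Bounds written in terms of $\|x\|$ are uniform in $x$. A constant $C_z$ is locally bounded in $z$. Inequalities between vectors are coordinatewise.

### 2.1. Preliminaries on the matrices

Write $\bar x=x/\|x\|$ and $\mathbb S=\{x\ge0:\|x\|=1\}$. Define $b=b(\omega)$ by
$$\langle b,x\rangle=\sum_{n=0}^d\frac{(B_{n-1}\cdots B_0x)_n}{\mu_n-\lambda_n},$$
where $\mu_n$ is the service rate in $r_n$. In the fluid model of [14], a cycle started from $x$ lasts $\langle b,x\rangle$ and ends at $Ax$. We write $b_n$ for the vector $b$ of the $n$th cycle.

By Condition E, $c\le m_{nj}\le C$. Every station $j<d$ feeds station $d$, which then feeds all the others. Hence all entries of $A$ outside the last row, and all coordinates of $b$, lie in a fixed interval $[c,C]$. Fix $K=C/c$.

**Lemma 2.1.** *There is $q<1$ such that every product $g$ of $n\ge1$ matrices $A(\omega)$ satisfies*
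$$ge_i\le Kge_j,\qquad K^{-1}\|g\|\|x\|\le\|gx\|\le\|g\|\|x\|\quad(x\ge0),\tag{2.1}$$
$$\|\overline{gx}-\overline{gy}\|\le Cq^n\|x-y\|\quad(x,y\in\mathbb S).\tag{2.2}$$
*The function $\mathsf k$ is well defined and log-convex on $\mathbb R$, and*
$$K^{-|s|}\mathsf k(s)^n\le\mathbb E\|\Pi_n\|^s\le K^{|s|}\mathsf k(s)^n.\tag{2.3}$$
*Moreover, $\mathsf k'(0)=\lim n^{-1}\mathbb E\log\|\Pi_n\|$ and $\mathsf k(1)=\rho(\mathbb EA)$.*

*Proof.* The first inequality in (2.1) holds for one factor and survives multiplication on the left. It implies the second.

The first factor of $g$ maps $\mathbb S$, with bounded Lipschitz constant, into a fixed compact subset of the interior of the face $x_d=0$. There Hilbert's projective metric is equivalent to the norm distance. Each further factor contracts that metric by a fixed $q<1$, by Birkhoff's theorem ([17], Chapter 3). This gives (2.2).

By (2.1), $K^{-1}\|g\|\|g'\|\le\|gg'\|\le\|g\|\|g'\|$ on $\Gamma$. So $\log\mathbb E\|\Pi_n\|^s$ is additive in $n$ up to an error $|s|\log K$, and Fekete's lemma gives the limit and (2.3). Log-convexity is Hölder's inequality. For $\mathsf k'(0)$, take logarithms in (2.3), divide by $ns$, and let $s\to0$ and then $n\to\infty$. Finally, $\mathbb E\|\Pi_nx\|=\|(\mathbb EA)^nx\|$ for $x\ge0$. □

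Let $Y=\{y\in\mathbb S:y_i\le Ky_j\text{ for all }i,j\}$. This set is compact and convex, and $y\mapsto\overline{A^{\mathsf T}y}$ maps it into itself.

The next lemma uses the product structure of $\Sigma$. It is a variant of the result of Blondel and Nesterov [2] on matrices whose columns can be chosen independently.

**Lemma 2.2.** *There is $v\in Y$ with $A(\omega)^{\mathsf T}v\le\rho_+v$ for all $\omega\in\Sigma$, and with equality for some $\omega$. Furthermore:*

(i) *$\mathsf k(s)\le\rho_+^s$ for $s\ge0$, and $\mathsf k(s)^{1/s}\to\rho_+$ as $s\to\infty$;*

(ii) *if $\rho(A(\omega))=\rho_+=1$, then $B_n(r_n)^{\mathsf T}v=v$ for all $n$;*

(iii) *if $\rho_+\le1$ and the system is not balanced, then $\mathsf k(1)<1$.*

*Proof.* Let $\mathcal M_n$ replace the $n$th coordinate of $y$ by $\max_r\sum_{j\ne n}m_{nj}(r)y_j$, where $r$ runs over $\operatorname{supp}\nu_n$. Put $\mathcal M=\mathcal M_0\circ\cdots\circ\mathcal M_d$. For $y\in Y$ we have $\mathcal My\ge A(\omega)^{\mathsf T}y$ for all $\omega$, with equality when the maximizing regimes are chosen in turn. Brouwer's theorem gives $v\in Y$ with $\mathcal Mv=\ell v$. Since $v$ is positive, $\rho(A(\omega))\le\ell$ for all $\omega$, with equality for some $\omega$. So $\ell=\rho_+$.

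The upper bound in (i) follows. Also
$$\mathsf k(s)\ge a^s\,\mathbb P[A^{\mathsf T}v\ge av]\qquad(a,s>0),\tag{2.4}$$
and by continuity this probability is positive for $a<\rho_+$. This proves (i).

Let $\rho_+=1$. As $\mathcal M_n$ changes only coordinate $n$, the identity $\mathcal Mv=v$ implies $\mathcal M_nv=v$ for each $n$. So $B_n(r)^{\mathsf T}v\le v$ always. Suppose that $B_n(r_n)^{\mathsf T}v\ne v$ for some $n$. Since $m_{0j}>0$ for all $j\ne0$, we get $(A^{\mathsf T}v)_0<v_0$. Row $0$ of $A$ is positive, so $(A^{\mathsf T})^2v<v$ in every coordinate, and $\rho(A)<1$. This proves (ii).

If such $\omega$ have positive probability, the same argument gives $\rho(\mathbb EA)<1$. This proves (iii) for $\rho_+=1$. For $\rho_+<1$ it follows from (i). □

Thus $\mathsf k\equiv1$ in case (iii) of Theorem 1.1, and $\mathsf k'(0)\le\log\mathsf k(1)<0$ and $s_0=\infty$ in case (v). In particular, the five cases are exclusive and exhaustive.

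### 2.2. The process observed once per cycle

Visits to empty stations count as visits of length zero. Let $Z_0=x$. Let $Z_n$ be the queue vector at the end of cycle $n$, or $0$ if the system has emptied by then. Let $T_n$ be the length of the part of cycle $n$ that precedes $\tau$. Then $(Z_n)$ is a Markov chain absorbed at $0$, and $\tau=\sum_nT_n$. Put
$$\zeta=\inf\{n:Z_n=0\},\qquad\eta_N=\inf\{n:\|Z_n\|\ge N\}.$$
A superscript $\omega$ on $\mathbb P$ or $\mathbb E$ denotes conditioning on all the regimes.

Suppose first that there are no switching times. The order of service within a queue is irrelevant, so a visit splits into independent busy periods, one for each customer found there. This gives the branching property of [16]:

**(B)** Under $\mathbb P^\omega_x$, the pair $(Z_1,T_1)$ is a sum of $\|x\|$ independent vectors, one for each initial customer. A customer at $j$ contributes a vector with mean $(Ae_j,\langle b,e_j\rangle)$. These vectors have a uniformly bounded exponential moment.

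To check the last assertion, put $R=M_0+\sum_j\lambda_j$. The number of arrivals and services in one busy period is the passage time from $1$ to $0$ of a walk with steps $0,\pm1$ and drift at most $-\varepsilon_0/R$. It has a uniform exponential tail. So do the duration of the busy period and the number of customers it leaves at other stations. This property persists through $d+1$ successive random summations. The means follow from Wald's identity.

**Lemma 2.3.** *The following hold for $x\in\mathcal X$, with or without switching times.*

(i) *For each $p>0$,*
$$\mathbb E_x^\omega\big(\|Z_1-A_1x\|+|T_1-\langle b_1,x\rangle|\big)^p\le C_p\|x\|^{p/2}.$$
*In particular, $\mathbb P_x[Z_1=0]=O(\|x\|^{-p})$ for all $p$.*

(ii) *$\mathbb P^\omega_x[\|Z_1\|\ge k]\ge c^k$ for integers $k\ge1$.*

(iii) *$\mathbb P_x[\tau>k/(2R)]\ge(1-4/k)\,\mathbb P_x[\sum_n\|Z_n\|\ge k]$ for integers $k\ge1$.*

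(iv) *If $\mathsf k'(0)\le0$, then $\mathbb P_x[Z_{d+1}=0]>0$.*

*Proof.* (i) Without switching times, use (B) and Rosenthal's inequality. With switching times, first let the cycle run to its end regardless of $\tau$. The sum in (B) then acquires one more conditionally independent term, made up of the switching times and the contributions of customers arriving during them. This term does not depend on $x$, and all its moments are uniformly bounded.

In the same way, the queue vector at the end of the visit to $n$ is within $C_p\|x\|^{1/2}$, in $L^p$, of $B_n\cdots B_0x$. The latter has norm at least $c\|x\|$. The system can empty only at the end of a visit, so it empties during the cycle with probability $O(\|x\|^{-p})$ for every $p$. By Cauchy–Schwarz, stopping at $\tau$ does not affect the bound.

(ii) Require that the first jump made while the server is working be an arrival at $d$, and that the next $k$ jumps made while it works at $d$ be arrivals at $0$.

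(iii) Each customer counted in $Z_n$ is served in cycle $n+1$, no later than $\tau$. Condition on the regimes and on the sequence of jumps. The holding times during service are then independent exponentials with rates at most $R$. Apply Chebyshev's inequality to $k$ of them.

(iv) Let $J$ be the set of stations from which the exit cannot be reached by moves of positive probability. Customers served in $J$ a.s. stay in $J$. If $J\ne\varnothing$, then $\ell(x)=\sum_{j\in J}x_j$ satisfies
$$\ell(Ax)\ge\ell(x)+\langle b,x\rangle\sum_{j\in J}\lambda_j\ge(1+c)\ell(x),$$
which forces $\mathsf k'(0)>0$. So $J=\varnothing$. For each station fix the first move of a shortest route to the exit. With positive probability, during $d+1$ cycles nobody arrives and every served customer makes the prescribed move. Then $Z_{d+1}=0$. □

### 2.3. Lyapunov functions from the fluid model

The transition operators of the fluid model and of the chain are
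$$Lf(x)=\mathbb Ef(Ax),\qquad Pf(x)=\mathbb E_x[f(Z_1);Z_1\ne0].$$
For $z\in\mathbb C$, let $\mathcal B_z$ consist of the functions $f(x)=\|x\|^zf(\bar x)$ on $\mathbb R_+^{d+1}\setminus\{0\}$ that are Lipschitz on $\mathbb S$. We identify $\mathcal B_z$ with $\mathrm{Lip}(\mathbb S)$, with norm $\|f\|_{\rm Lip}$ equal to the supremum plus the Lipschitz constant. The construction in part (i) below follows Kesten [10].

**Lemma 2.4.** (i) *For each real $s$ there is $H_s\in\mathcal B_s$ with $H_s(x)\asymp\|x\|^s$ and $LH_s=\mathsf k(s)H_s$.*

(ii) *If $\mathsf k'(0)=0$, there is $G$ with $G-\log\|\cdot\|\in\mathcal B_0$ and $LG=G$.*

(iii) *If $\mathsf k'(0)=0$ and $\rho_+>1$, then $\mathsf k(s)>1$ for all $s\ne0$.*

*Proof.* (i) Send a probability measure $m$ on $Y$ to the normalization of the measure
$$f\mapsto\int\mathbb E\big[\|A^{\mathsf T}y\|^sf(\overline{A^{\mathsf T}y})\big]\,m(dy).$$
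This map has a fixed point $m$ by the Schauder–Tychonoff theorem. Then $H_s(x)=\int\langle y,x\rangle^sm(dy)$ is an eigenfunction of $L$ in $\mathcal B_s$, comparable to $\|x\|^s$. By (2.1) its eigenvalue is $\mathsf k(s)$.

(ii) Put $f(x)=\mathbb E\log\|A\bar x\|$. By (2.2), $L^nf$ has Lipschitz constant at most $Cq^n$. The intervals $[\min L^nf,\max L^nf]$ are nested, so they shrink to a point. Since
$$L^nf(x)=\mathbb E\log\|\Pi_{n+1}x\|-\mathbb E\log\|\Pi_nx\|,$$
that point is $\mathsf k'(0)=0$. Take $G=\log\|\cdot\|+\sum_{n\ge0}L^nf$.

(iii) By convexity $\mathsf k\ge1$. Suppose that $\mathsf k(s)=1$ with $s\ne0$. The function $f=\log H_s-sG$ lies in $\mathcal B_0$, and $Lf\le f$ by Jensen's inequality. At a minimum point $x$ of $f$ equality must hold. Hence $H_s(Ax)=H_s(x)$, and $Ax$ is again a minimum point. This holds a.s., and so for all $\omega\in\Sigma$ by continuity. Choose $g=A(\omega)$ with $\rho(g)>1$. Then $H_s(g^nx)$ is constant although $\|g^nx\|\to\infty$, a contradiction. □

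**Lemma 2.5.** *For $f\in\mathcal B_z$ and $x\in\mathcal X$,*
$$|Pf(x)-Lf(x)|\le C_z\|f\|_{\rm Lip}\|x\|^{\operatorname{Re}z-1/4}.$$
*If $\mathsf k'(0)=0$, then also $|PG(x)-G(x)|\le C\|x\|^{-1/4}$.*

*Proof.* We may assume that $N=\|x\|$ is large. Recall that $\|A_1x\|\asymp N$. On the event $\|Z_1-A_1x\|\le N^{3/4}$ we have
$$|f(Z_1)-f(A_1x)|\le C_z\|f\|_{\rm Lip}N^{\operatorname{Re}z-1/4},\qquad|G(Z_1)-G(A_1x)|\le CN^{-1/4}.$$
By Lemma 2.3(i), the complement has probability $O(N^{-p})$ for all $p$. The functions grow at most polynomially on $\mathcal X$, so its contribution is negligible by Cauchy–Schwarz. □

**Lemma 2.6.** *Let $\mathsf k'(0)\le0$ and $\mathsf k(s)\ne1$. There is a function $f_s$ on $\mathcal X$ such that $f_s-H_s/(1-\mathsf k(s))$ is bounded and nonnegative, and*
$$f_s(x)-Pf_s(x)\ge c\|x\|^s.\tag{2.5}$$
*If $s>0$ and $\mathsf k(s)<1$, then for some $\theta<1$,*
$$\mathbb E_x\|Z_n\|^s\le C\theta^n\|x\|^s,\qquad\mathbb E_x\tau^s\le C\|x\|^s.\tag{2.6}$$

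*Proof.* Put $f_s=H_s/(1-\mathsf k(s))+M\sum_{k=0}^dP^k1$. By Lemma 2.5,
$$(f_s-Pf_s)(x)=H_s(x)+O(\|x\|^{s-1/4})+M\,\mathbb P_x[Z_{d+1}=0].$$
The first two terms give (2.5) outside a finite set. On that set use Lemma 2.3(iv) and take $M$ large.

If $s>0$ and $\mathsf k(s)<1$, then $f_s\asymp\|x\|^s$, so (2.5) gives $Pf_s\le\theta f_s$. This proves the first bound in (2.6). By Lemma 2.3(i), $\mathbb E_xT_{n+1}^s\le C\mathbb E_x\|Z_n\|^s$. Sum over $n$, using subadditivity if $s\le1$ and Minkowski's inequality if $s>1$. □

### 2.4. Transience

We use the following standard criteria.

**Lemma 2.7.** *Let $f>0$ on $\mathcal X\cup\{0\}$ satisfy $\mathbb E_xf(Z_1)\le f(x)$ outside a finite set $F$ containing $0$. If $f\to0$ at infinity, then $\mathbb P_x[\tau=\infty]>0$ for all $x\in\mathcal X$. If $f\to\infty$ and $\mathsf k'(0)\le0$, then $\tau<\infty$ a.s.*

*Proof.* Stopped on hitting $F$, the process $f(Z_n)$ is a positive supermartingale. In the first case the chain started at $y$ hits $F$ with probability at most $f(y)/\min_Ff$, which is below $1$ for large $y$. Apply Lemma 2.3(ii) and (iii). In the second case a.s. every path is bounded or visits $F$ infinitely often. Either way it is absorbed, by Lemma 2.3(iv). □

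Suppose that $\mathsf k'(0)>0$, and choose $s<0$ with $\mathsf k(s)<1$. Put $f=H_s$ on $\mathcal X$ and $f(0)=1$. Lemmas 2.3(i) and 2.5 give $\mathbb E_xf(Z_1)=(\mathsf k(s)+o(1))f(x)$ as $\|x\|\to\infty$. Part (i) follows.

### 2.5. The logarithmic tail

Let $\mathsf k'(0)=0$ and $\rho_+>1$. By Lemma 2.4(iii), (2.5) is available for all $s\ne0$. The function $f_{-1/4}$ is bounded, so
$$\sup_{x\in\mathcal X}\mathbb E_x\sum_{n<\zeta}\|Z_n\|^{-1/4}<\infty.\tag{2.7}$$
By this and Lemma 2.5, we may define
$$V=G+\sum_{n\ge0}P^n(PG-G)\ \text{ on }\mathcal X,\qquad V(0)=0.$$
Then $V(x)=\log\|x\|+O(1)$, and $V(Z_n)$ is a martingale bounded below. It converges, so $(Z_n)$ is a.s. bounded, and (2.7) gives $\zeta<\infty$ a.s. Fatou's lemma shows that $V\ge0$. Then $V=PV>0$ on $\mathcal X$, by Lemma 2.3(ii).

Fix $x$, take $N>\|x\|$, and write $\eta=\eta_N$. By (2.7), $\mathbb E_x(\eta\wedge\zeta)\le CN^{1/4}$. Hence, by Lemma 2.3(i),
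$$D:=\sum_{n<\eta\wedge\zeta}\|Z_{n+1}-A_{n+1}Z_n\|\quad\text{satisfies}\quad\mathbb E_xD\le CN^{3/4}.$$
Also $\|Z_{n\wedge\eta}\|\le CN+D$ for all $n$. So $|V(Z_\eta)-\log N|\le C+D/N$ on $\{\eta<\infty\}$.

The martingale is bounded before $\eta$ and is eventually zero on $\{\eta=\infty\}$. Optional stopping therefore gives $V(x)=\mathbb E_x[V(Z_\eta);\eta<\infty]$, and
$$\mathbb P_x[\eta_N<\infty]=\frac{V(x)}{\log N}+O\Big(\frac1{\log^2N}\Big).\tag{2.8}$$
Lemma 2.3(iii) with $k=N=\lceil2Rt\rceil$ gives the lower bound in part (ii).

For the upper bound, apply (2.5) with $s=1$ up to time $\eta\wedge m$. Since $|f_1(y)|\le C\|y\|$,
$$\mathbb E_x\sum_{n<\eta\wedge m}\|Z_n\|\le C\|x\|+C\,\mathbb E_x\|Z_{\eta\wedge m}\|\le CN.$$
Let $m\to\infty$. By Lemma 2.3(i),
$$\mathbb E_x[\tau;\eta=\infty]\le\mathbb E_x\sum_{n<\eta}T_{n+1}\le CN.$$
Thus $\mathbb P_x[\tau>t]\le\mathbb P_x[\eta_N<\infty]+CN/t$. Taking $N=t/\log^2t$ in (2.8) completes the proof of part (ii).

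### 2.6. The balanced case

*No switching times.* The identity $B_n(r)^{\mathsf T}v=v$ says that the $v$-weighted number of customers has zero drift during every visit. Its variance rate is $a_n(r)$. Put $D=\langle v,Z_1-x\rangle$. Wald's identities, applied visit by visit, give
$$\mathbb E^\omega_xD=0,\qquad\mathbb E_xD^2=\langle\alpha,x\rangle,\qquad\mathbb E_xT_1=\langle\beta,x\rangle,\tag{2.9}$$
where $\alpha,\beta$ are positive vectors with $\langle\alpha,u\rangle=\bar a$ and $\langle\beta,u\rangle=\bar b$.

In particular, $\langle v,Z_n\rangle$ is a nonnegative martingale. So $\mathbb P_x[\eta_N<\infty]\le C\|x\|/N$, and $\zeta<\infty$ a.s. by Lemma 2.3(iv).

Let $\sigma^2=\bar a/\bar b$. By the Perron–Frobenius theorem the kernel of $\mathbb EA-I$ is spanned by $u$. As $\alpha-\sigma^2\beta$ is orthogonal to $u$, there is $w$ with
$$(\mathbb EA^{\mathsf T}-I)w=\alpha-\sigma^2\beta.$$
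Fix a positive $\vartheta\ne\sigma^2$. For small $\varepsilon>0$ the process
$$X_n=\varepsilon\langle v,Z_n\rangle+\frac{\varepsilon^2}2\big(\langle w,Z_n\rangle+\vartheta(T_1+\dots+T_n)\big)$$
is nonnegative.

Consider one step from a state $y$ with $\|y\|\le N:=\varepsilon^{-3/2}$, and put $\delta=\varepsilon\|y\|^{1/2}\le\varepsilon^{1/4}$. Then $X_1-X_0=\delta U_1+\delta^2U_2$, where $U_1=D/\|y\|^{1/2}$. By (B), $|U_1|$ and $|U_2|$ have an exponential moment bounded uniformly in $y$. Taylor's formula, (2.9) and the choice of $w$ give
$$\mathbb E_ye^{-(X_1-X_0)}=1+\frac{\varepsilon^2}2(\sigma^2-\vartheta)\langle\beta,y\rangle+O(\delta^3).$$
The middle term has exact order $\delta^2$. Hence, for small $\varepsilon$, the bounded process $\exp(-X_{n\wedge\eta_N})$ is a supermartingale if $\vartheta>\sigma^2$ and a submartingale if $\vartheta<\sigma^2$.

Its initial value is $1-\varepsilon\langle v,x\rangle+O(\varepsilon^2)$. Its limit is $\exp(-\varepsilon^2\vartheta\tau/2)$ outside an event of probability $O(\varepsilon^{3/2})$. Let $\varepsilon\to0$, and then let $\vartheta\to\sigma^2$ from each side. We obtain
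$$1-\mathbb E_xe^{-\theta\tau}\sim\langle v,x\rangle\sqrt{2\theta}/\sigma\qquad(\theta\downarrow0).$$
By Karamata's Tauberian theorem ([5], Section XIII.5), $1-\mathbb Ee^{-\theta\tau}\sim a\sqrt\theta$ is equivalent to $\mathbb P[\tau>t]\sim a/\sqrt{\pi t}$. This proves part (iii).

*With switching times.* Put $\iota=\varsigma\langle v,\lambda\rangle$ and $W=\langle v,x\rangle$. The decomposition in the proof of Lemma 2.3(i) gives
$$\mathbb E_xD=\iota+O(W^{-1}),\qquad\mathbb E_xD^2=\langle\alpha,x\rangle+O(1),\qquad\mathbb E_xZ_1=(\mathbb EA)x+O(1),$$
and $\mathbb E_x|D|^p=O(W^{p/2})$. Since $\alpha-\bar av$ is orthogonal to $u$, we can solve $(\mathbb EA^{\mathsf T}-I)\tilde w=\alpha-\bar av$.

Following Lamperti [11], let $g(W)$ be $\log\log W$ or $W^{-\varepsilon}$. For large $x$ set
$$f(x)=g(W)-\tfrac12g''(W)\langle\tilde w,x\rangle,$$
and put $f=1$ at the remaining states. Then $f(x)\sim g(W)$. Expand $g$ and $g''$ on the event $|D|\le W^{3/4}$, whose complement has probability $O(W^{-p})$ for all $p$. Using $|g''|\le C|g'|/W$ and $|g'''|\le C|g'|/W^2$, we find
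$$\mathbb E_xf(Z_1)-f(x)=\iota g'(W)+\tfrac12\bar aWg''(W)+O\big(|g'(W)|W^{-1/2}\big).$$
For $g=\log\log W$ we have $Wg''=-(1+1/\log W)g'$, so this is negative for large $W$ if $2\iota\le\bar a$. For $g=W^{-\varepsilon}$ we have $Wg''=-(1+\varepsilon)g'$, so it is negative for large $W$ if $2\iota>(1+\varepsilon)\bar a$. Lemma 2.7 now gives the last assertion of Theorem 1.2.

### 2.7. The power tail

Let $\mathsf k'(0)<0$ and $\rho_+>1$. By Lemma 2.2(i), $\mathsf k(s)\to\infty$. By convexity, $\kappa:=s_0$ is finite and positive, $\mathsf k<1$ on $(0,\kappa)$, $\mathsf k(\kappa)=1$, and
$$1-\mathsf k(s)\asymp\kappa-s\qquad(s\uparrow\kappa).\tag{2.10}$$

We continue $F_z(x)=\mathbb E_x\tau^z$ across the line $\operatorname{Re}z=\kappa$. Taking the difference over one step is the idea of implicit renewal theory [7]. Analytic continuation of moments has been used for affine recursions, for example in [3].

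*Step 1: comparison with the fluid emptying time.* Put
$$\Xi_n=\sum_{k>n}(A_{k-1}\cdots A_{n+1})^{\mathsf T}b_k,\qquad\text{so that}\qquad\Xi_{n-1}=b_n+A_n^{\mathsf T}\Xi_n.$$
These vectors are identically distributed, and by (2.3) they have finite moments of each order $s\in(0,\kappa)$. Since $\zeta<\infty$ by (2.6), telescoping gives
$$\tau-\langle\Xi_0,x\rangle=\sum_{n\ge1}\big(T_n-\langle b_n,Z_{n-1}\rangle+\langle\Xi_n,Z_n-A_nZ_{n-1}\rangle\big).$$
The vector $\Xi_n$ is independent of the first $n$ cycles. By Lemma 2.3(i) and (2.6), the $n$th term has absolute $s$th moment at most $C\mathbb E_x\|Z_{n-1}\|^{s/2}\le C\theta^n\|x\|^{s/2}$. Hence
$$\mathbb E_x|\tau-\langle\Xi_0,x\rangle|^s\le C\|x\|^{s/2}\qquad(0<s<\kappa).\tag{2.11}$$

*Step 2: the one-cycle differences.* For $t,t'\ge0$ let $\phi_z(t,t')=(t+t')^z-t'^z$, with $0^z=0$. Define
$$\psi_z(x)=\mathbb E_x\phi_z(T_1,\tau-T_1),\qquad\psi^f_z(x)=\mathbb E\phi_z\big(\langle b_1,x\rangle,\langle A_1^{\mathsf T}\Xi_1,x\rangle\big).$$
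Put $\beta=\min(1,\kappa)/2$ and let $|\operatorname{Re}z-\kappa|<\beta/2$. Then
$$|\phi_z|+|t\,\partial_t\phi_z|+|t'\partial_{t'}\phi_z|\le C_z\,t^\beta(t+t')^{\operatorname{Re}z-\beta}.\tag{2.12}$$
Indeed, by homogeneity we may take $t+t'=1$. Then $|\phi_z|\le C_zt$ and $t\,\partial_t\phi_z=zt$, while $t\,\partial_t\phi_z+t'\partial_{t'}\phi_z=z\phi_z$.

Divide both pairs of arguments of $\phi_z$ by $N=\|x\|$. The first argument then has bounded moments of all orders. The sum of the arguments has bounded moments of each order below $\kappa$. Since $0<\operatorname{Re}z-\beta<\kappa-\beta/2$, Hölder's inequality bounds the right side of (2.12) in $L^p$, uniformly in $x$, for some fixed $p>1$. So $\psi_z(x)$ and $\psi^f_z(x)$ are holomorphic in this strip.

The coordinates of $b_1$ are within a factor $K$ of each other, and so are those of $A_1^{\mathsf T}\Xi_1$. Thus (2.12) also bounds the gradient in $x\in\mathbb S$, and $\|\psi_z^f\|_{\rm Lip}\le C_z$. By Cauchy's formula, $z\mapsto\psi^f_z$ is holomorphic with values in $\mathrm{Lip}(\mathbb S)$.

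By (2.11), Lemma 2.3(i) and Markov's inequality, outside an event of probability $CN^{-c}$ the two normalized pairs differ by at most $N^{-1/4}$ and are bounded by $2N^{\beta/(8\kappa)}$. There the values of $\phi_z$ differ by at most $C_zN^{-\beta/8}$, because (2.12) is also a Hölder estimate for $t\mapsto t^z$. On the exceptional event use the $L^p$ bound. Consequently, for some $\varepsilon\in(0,\beta/4)$,
$$|\psi_z(x)-\psi_z^f(x)|\le C_z\|x\|^{\operatorname{Re}z-2\varepsilon}.\tag{2.13}$$
Decrease $\varepsilon$ so that $q\,\mathsf k(\operatorname{Re}z)<1$ in the strip $\mathcal D=\{|\operatorname{Re}z-\kappa|<\varepsilon\}$.

*Step 3: the fluid resolvent.* The action of $L$ on $\mathcal B_z$ defines a holomorphic family of operators $L_z$ on $\mathrm{Lip}(\mathbb S)$, with $L_z^nf(x)=\mathbb E[\|\Pi_nx\|^zf(\overline{\Pi_nx})]$. Lemma 2.1 gives
$$\|L_z^nf\|_{\rm Lip}\le C_z\,\mathsf k(\operatorname{Re}z)^n\big(q^n\|f\|_{\rm Lip}+\|f\|_\infty\big).\tag{2.14}$$

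We use two standard results. By Hennion's theorem [9], if an operator $T$ on $\mathrm{Lip}(\mathbb S)$ satisfies $\|T^nf\|_{\rm Lip}\le Cr^n\|f\|_{\rm Lip}+C_n\|f\|_\infty$ for all $n$, then its essential spectral radius is at most $r$. By the analytic Fredholm theorem ([6], Section XI.8), a holomorphic family of Fredholm operators on a connected domain has a meromorphic inverse if it is invertible at one point.

Thus $I-L_z$ is Fredholm of index zero in $\mathcal D$. It is invertible for $\operatorname{Re}z<\kappa$ by (2.14). Therefore
$$F_z^f:=(I-L_z)^{-1}\psi_z^f\in\mathcal B_z$$
is meromorphic in $\mathcal D$. By (2.10) and (2.14), its poles on the line $\operatorname{Re}z=\kappa$ are simple.

Let $\kappa+i\xi$ be such a pole. Then $Lf=f$ for some nonzero $f\in\mathcal B_{\kappa+i\xi}$. The function $\chi=f/H_\kappa$ satisfies
$$\chi(x)=\mathbb E\Big[\frac{H_\kappa(Ax)}{H_\kappa(x)}\,\chi(Ax)\Big],$$
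and the weight is positive with mean one. So at a maximum point $x$ of $|\chi|$ we have $\chi(Ax)=\chi(x)$ a.s. By continuity and iteration, $\chi(gx)=\chi(x)$ for all $g\in\Gamma$.

The maximum points in $\mathbb S$ therefore form a closed set, invariant under $x\mapsto\overline{gx}$. It contains the Perron vector $x_g=\lim_n\overline{g^nx}$ of each $g\in\Gamma$. Hence
$$\chi(x_g)=\chi(gx_g)=\rho(g)^{i\xi}\chi(x_g).$$
It follows that $\xi\in\mathcal L$, where $\mathcal L=\{0\}$ in the nonlattice case and $\mathcal L=(2\pi/h)\mathbb Z$ in the lattice case.

*Step 4: continuation of $F_z$.* By (2.6), the operator $\mathcal G=\sum_{n\ge0}P^n$ is bounded on the functions that are $O(\|x\|^s)$, for each $s\in(0,\kappa)$. For $z\in\mathcal D$ with $\operatorname{Re}z<\kappa$, the Markov property gives $(I-P)F_z=\psi_z$. Also $(I-L)F^f_z=\psi^f_z$, and $P^n(F_z-F^f_z)\to0$ by (2.6). Therefore
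$$F_z=F_z^f+\mathcal G\big[\psi_z-\psi_z^f+(P-L)F_z^f\big].\tag{2.15}$$

By (2.13) and Lemma 2.5, throughout $\mathcal D$ the bracket is bounded by $C_z(1+\|F_z^f\|_{\rm Lip})\|x\|^{\kappa-\varepsilon}$. By dominated convergence, (2.15) continues $F_z(x)$ meromorphically to $\mathcal D$. Its poles on $\operatorname{Re}z=\kappa$ are simple and lie in $\kappa+i\mathcal L$.

We check that $\kappa$ really is a pole. Let $Q$ and $Q^f$ be the limits of $(\kappa-s)F_s$ and $(\kappa-s)F^f_s$ as $s\uparrow\kappa$. For real $s$ near $\kappa$, positivity and continuity give $\psi^f_s\ge cH_s$. So $F_s^f\ge cH_s/(1-\mathsf k(s))$, and by (2.10), $Q^f(x)\ge c\|x\|^\kappa$. By (2.15),
$$Q(x)=Q^f(x)+O(\|x\|^{\kappa-\varepsilon}),$$
which is positive for large $x$. Since $F_s\ge PF_s$, we have $Q\ge PQ$. Lemma 2.3(ii) now gives $Q>0$ on $\mathcal X$.

*Step 5: inversion.* This is the Wiener–Ikehara argument, allowing for poles along $\mathcal L$. Fix $x$ and put $U(y)=e^{\kappa y}\mathbb P_x[\tau>e^y]$. For $0<\operatorname{Re}w<\kappa$,
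$$\int_{\mathbb R}U(y)e^{-wy}\,dy=\frac{F_{\kappa-w}(x)}{\kappa-w}.$$
Let $c_\xi$ be the residue of the right side at $w=i\xi$, for $\xi\in\mathcal L$. Then $c_0=Q(x)/\kappa>0$.

Take a nonnegative Schwartz function $\varphi$ of integral one whose transform $\hat\varphi(\xi)=\int e^{-i\xi y}\varphi(y)\,dy$ is supported in some $[-M,M]$. Put
$$U_M(y)=1_{\{y>0\}}\sum_{\xi\in\mathcal L,\,|\xi|\le M}c_\xi e^{i\xi y}.$$
The Laplace transform $J$ of $U-U_M$ extends holomorphically near $i[-M,M]$. For small $\delta>0$,
$$\int(U-U_M)(a)e^{-\delta a}\varphi(y-a)\,da=\frac1{2\pi}\int J(\delta+i\xi)\hat\varphi(\xi)e^{i\xi y}\,d\xi.$$
Let $\delta\downarrow0$, using monotone convergence for $U$ on $a>0$ and dominated convergence elsewhere. The Riemann–Lebesgue lemma then gives
$$U*\varphi(y)-\sum_{\xi\in\mathcal L}c_\xi\hat\varphi(\xi)e^{i\xi y}\to0\qquad(y\to\infty).\tag{2.16}$$

Since $U(y-a)\ge e^{-\kappa a}U(y)$ for $a\ge0$, it follows that $U$ is bounded. Let $y_n\to\infty$, with $y_n\in h\mathbb Z$ in the lattice case. By Helly's theorem a subsequence of $U(y_n+\cdot)$ converges pointwise to a bounded function $p$ with $e^{-\kappa y}p(y)$ nonincreasing. By (2.16),
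$$p*\varphi(y)=\sum_{\xi\in\mathcal L}c_\xi\hat\varphi(\xi)e^{i\xi y}.$$

Replace $\varphi$ by $m\varphi(m\,\cdot)$ and let $m\to\infty$. This determines $p$ at its continuity points, independently of the subsequence. In the nonlattice case $p\equiv c_0$, so $U(y)\to c_0$. In the lattice case the right-continuous version of $p$ is $h$-periodic with mean $c_0$, and monotonicity gives $p\ge e^{-\kappa h}c_0$. Moreover, $U(y+nh)\to p(y)$ at each continuity point. Monotonicity of the tail then gives $U(y)\asymp1$ as $y\to\infty$. Part (iv) is proved.

### 2.8. Tails lighter than any power

Let $\rho_+\le1$, and suppose that the system is not balanced. The function $-\log\mathsf k$ is concave and nonnegative on $[0,\infty)$, hence nondecreasing. It is positive at $1$, so $\mathsf k(s)<1$ for all $s>0$. With (2.6), this finishes the proof of Theorem 1.2. From now on there are no switching times.

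Put $\delta(s)=-s^{-1}\log\mathsf k(s)$. This function is nonincreasing, and
$$\delta(1)/s\le\delta(s)\le\delta(1)\qquad(s\ge1).$$
Thus $\Psi(s)=s/\delta(s)^2$ increases continuously to infinity, and $\Psi^{-1}(at)\le a\Psi^{-1}(t)$ for $a\ge1$. So it is enough to prove, for large $s$, that
$$\mathbb P_x[\tau>C\Psi(s)]\le Ce^{-s},\qquad\mathbb P_x[\tau>c\Psi(s)]\ge e^{-Cs}.\tag{2.17}$$
In this section constants may depend on $x$ but not on $s$. Write $\delta=\delta(s)$ and $\mathbf 1=(1,\dots,1)$.

*Upper bound.* By (B), there is $C_1$ such that, for all sufficiently small $\theta>0$ and all $y\ge0$ with $\|y\|_\infty^2\le\theta$,
$$\mathbb E^\omega_z\exp\big(\langle y,Z_1\rangle+\theta T_1\big)\le\exp\langle A_1^{\mathsf T}y+C_1\theta\mathbf 1,z\rangle\qquad(z\in\mathcal X).\tag{2.18}$$
Let $m=\lceil s/\delta(1)\rceil$. Define $y_m=0$ and $y_{n-1}=A_n^{\mathsf T}y_n+C_1\theta\mathbf 1$. Then
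$$\|y_n\|_\infty\le C_1\theta\Lambda_n,\qquad\Lambda_n=\sum_{k\ge0}\|A_{n+k}\cdots A_{n+1}\|.$$
By (2.3) and Minkowski's inequality, $(\mathbb E\Lambda_n^s)^{1/s}\le K\sum_ke^{-\delta k}\le C_2/\delta$. So the event
$$\mathcal E=\Big\{\max_{n\le m}\Lambda_n\le e^2C_2/\delta\Big\}$$
fails with probability at most $(m+1)e^{-2s}\le Ce^{-s}$.

Take $\theta=c\delta^2$ with $c$ small. On $\mathcal E$ we then have $\|y_n\|_\infty^2\le\theta$ for all $n\le m$. Iterating (2.18) gives, on $\mathcal E$,
$$\mathbb E_x^\omega e^{\theta(T_1+\dots+T_m)}\le e^{\langle y_0,x\rangle}\le C.$$
Hence $\mathbb P_x[T_1+\dots+T_m>s/\theta]\le Ce^{-s}$. Also
$$\mathbb P_x[Z_m\ne0]\le\mathbb E\|\Pi_mx\|\le C\,\mathsf k(1)^m\le Ce^{-s}.$$
As $s/\theta=C\Psi(s)$, this proves the first half of (2.17).

*Lower bound.* We keep the regimes nearly critical for about $1/\delta$ cycles, and force the queues to grow quadratically during that time.

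Now let $m=\lceil1/\delta\rceil\le Cs$. Since $g^{\mathsf T}v\le v$, every $g\in\Gamma$ has $\|g\|\le K$. By (2.3),
$$\mathbb E\|\Pi_m\|^s\ge K^{-s}e^{-s\delta m}\ge(2c_1)^s$$
for some $c_1\in(0,1)$. So $\mathcal E'=\{\|\Pi_m\|\ge c_1\}$ has probability at least $(c_1/K)^s$.

Fix regimes in $\mathcal E'$. For $n\le m$ put
$$y_n=(A_m\cdots A_{n+1})^{\mathsf T}\mathbf 1,\qquad W_n=\langle y_n,Z_n\rangle.$$
By (2.1), the coordinates of $y_n$ lie in $[c_1/K^2,K]$. Under $\mathbb P^\omega_x$, the process $W_n$ is a martingale.

Let $j=\lceil s/m\rceil$. We claim that, for some $c_2\in(0,1)$ and all $1\le n\le m$,
$$\mathbb P_x^\omega\big[W_n\ge W_{n-1}+c_2\sqrt{jW_{n-1}}\ \big|\ Z_{n-1}\big]\ge c^j\qquad\text{when }\|Z_{n-1}\|\ge j.\tag{2.19}$$

Split the customers of $Z_{n-1}$ into $j$ groups, each of size at least $\|Z_{n-1}\|/(2j)$. Let $X$ be the centred contribution to $W_n$ of a group of size $k$. By (B), $\mathbb E^\omega X^4\le Ck^2$.

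Also $\mathbb E^\omega X^2\ge ck$. To see this, note that the group causes the server to work at station $d$ for a mean time at least $ck$. Given everything else, the number of outside arrivals at station $0$ during this time is Poisson. All these arrivals are counted in $Z_n$, so the conditional variance formula gives the bound.

Hölder's inequality now gives $\mathbb E^\omega X^+=\frac12\mathbb E^\omega|X|\ge c\sqrt k$. By the Paley–Zygmund inequality, $\mathbb P^\omega[X\ge c\sqrt k]\ge c$. The groups are independent, and requiring this event for all of them proves (2.19).

By Lemma 2.3(ii), $W_1\ge Kj$ with probability at least $c^j$. As long as $W_{n-1}\ge Kj$ we have $\|Z_{n-1}\|\ge j$, and the event in (2.19) implies
$$\sqrt{W_n}\ge\sqrt{W_{n-1}}+c_2\sqrt j/3.$$
So with conditional probability at least $c^{jm}\ge e^{-Cs}$ we have $W_n\ge cjn^2$ for all $1\le n\le m$. In that case
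$$\sum_{n\le m}\|Z_n\|\ge cjm^3\ge csm^2\ge c\Psi(s).$$
Multiplying by $\mathbb P[\mathcal E']$ and applying Lemma 2.3(iii) gives the second half of (2.17). Theorem 1.1 is proved. □

*Proof of Corollary 1.1.* Parts (a) and (b) follow by inspecting the five cases. Indeed, $\mathsf k>1$ on $(0,\infty)$ in cases (i) and (ii), $\mathsf k<1$ exactly on $(0,s_0)$ in cases (iv) and (v), and $\mathsf k(1)=\rho(\mathbb EA)$.

The first assertion of (c) follows from Lemma 2.2(i). An exponential moment can exist only in case (v). There $\delta(s)\to-\log\rho_+$, so $\Psi^{-1}(t)\asymp t$ if $\rho_+<1$, and $\Psi^{-1}(t)=o(t)$ if $\rho_+=1$.

In (d), Lemma 2.2(ii) and (2.4) give $\mathbb P[\rho(A)=1]\le\mathsf k(s)\le\mathsf k(1)<1$ for $s\ge1$. Hence $\Psi(s)\asymp s^3$. □
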